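\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}{Example}[subsection]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the Exit Time of Semi-Markov Processes from Moving Open Sets}
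\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a diffusion in $\R^d$ time-changed by an inverse subordinator, and a family of Lipschitz open sets which moves continuously, with no further regularity in time. We determine all the null sets of the joint law of the exit time and the exit position. Either the boundary runs over the trapped particle, or the particle hits the boundary while moving. We prove that the second part of the law is always absolutely continuous with respect to surface measure, and that it lives exactly where an explicit integral converges. For Brownian motion such absolute continuity was conjectured by Hunt under a H\"older condition, and it is known to be false. As a consequence we obtain a necessary and sufficient geometric condition for the exit time to have a density. We apply the results to a Leaky Integrate-and-Fire neuron driven by an arbitrary continuous input.
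\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with the time $\fT$ at which a semi-Markov process leaves an open set $S_t$ that depends on time. The process is $X(t)=M(L(t))$, where $M$ is a diffusion and $L$ is the inverse of a driftless subordinator $\sigma$. Its paths have intervals of constancy, which model traps, and it is the standard stochastic model for time-fractional equations. Ascione, Pirozzi and Toaldo \cite{APT1} studied the exit from a fixed open set, in order to build Leaky Integrate-and-Fire (LIF) neurons with heavy-tailed interspike intervals. In that case $\fT=\sigma(T)$, where $T$ is the exit time of $M$ and is independent of $\sigma$, and this gives both the tail of $\fT$ and its absolute continuity. For moving sets the independence is lost, and \cite{APT1} contains only comparison bounds. Moving sets cannot be avoided in the application, since a stimulus delivered in physical time is a moving threshold. Later work treats the non-local heat equation below a non-decreasing threshold on the line \cite{APT2}, and certain random thresholds \cite{CLP}. To our knowledge, it was not known for which moving sets $\fT$ has a density.

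Without the time change this question is classical and delicate. Brownian motion has a first passage density through any curve which is H\"older continuous of order larger than $1/2$ \cite{Lee}. For a fixed Lipschitz domain, harmonic measure is equivalent to surface measure by Dahlberg's theorem \cite{Dah}. Hunt conjectured that the same holds for the exit law from a domain which is Lipschitz in space and H\"older of order $1/2$ in time, and Kaufman and Wu \cite{KW} disproved this. The quantitative ($A_\infty$) form of absolute continuity holds in such domains precisely when the boundary has half a time derivative in BMO \cite{LM,BHMN}; see also \cite{BEFS}. The question matters for neurons as well: Taillefumier and Magnasco \cite{TM} argued that rough inputs make the law of the spike time singular.

Here we answer the question for the semi-Markov process, in every dimension, for sets which are Lipschitz in space and merely continuous in time. We call the exit \emph{trapped} if the boundary reaches the particle during an interval of constancy, and \emph{mobile} otherwise. The main result, Theorem \ref{thm:mobile}, states that the law of $(\fT,X(\fT))$ on the mobile event is equivalent to surface measure restricted to the boundary points $(t,x)$ such that
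\[
\int_{0+}\dist\Big(x,\bigcap_{t\le u\le t+h}S_u\Big)^2\,\nu(dh)<\infty ,
\]
where $\nu$ is the L\'evy measure of $\sigma$. In particular this part of the law is never singular. Thus the analogue of Hunt's conjecture is true in the presence of memory, and it needs no H\"older condition. The trapped part is elementary to describe. Together they give Theorem \ref{thm:density}: \emph{$\fT$ has a density if and only if the volume of $\bigcap_{s\le u\le t}S_u$ is (locally) an absolutely continuous function of $t$, for every $s$.} This criterion depends neither on the subordinator nor on the drift of $M$. For a threshold on the line it says that the running minima are absolutely continuous.

The mechanism is the following. The roughness which would make the exit law singular is measured by a square function. The inward half of this square function is, up to constants, a rate of trapped exits, so it is finite when the exit is mobile. Since $\sigma$ has order less than one, the inward half controls the outward half. A boundary with small square function is then handled by an energy estimate. In this last step we borrow three known ideas: integration by parts against a regularized distance, as in Kenig and Pipher \cite{KP}; Moser's use of the logarithm of a solution \cite{Mos}; and the reduction of absolute continuity to a lower bound at a single scale, as in Bennewitz and Lewis \cite{BL}. Mobile exit is a form of creeping, which was studied for L\'evy processes and monotone curves by Chaumont and Pellas \cite{CP}.

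Section \ref{sec:exit} contains the results, and Section \ref{sec:graph} the proof of the main one. In Section \ref{sec:neuron} we return to the LIF model. The energy estimate is postponed to Appendix \ref{app}.

\section{The exit time}\label{sec:exit}
\subsection{Construction of the process and general assumptions}\label{sec:constr}
Let $\sigma$ be a subordinator with Laplace exponent
\[
f(\lambda)=\int_0^\infty(1-e^{-\lambda h})\,\nu(dh),
\]
and put $\onu(h)=\nu(h,\infty)$. We assume that $\nu$ has a positive density $n$ on some interval $(0,h_0]$, and that for some $0<a\le b<1$ and $C_\nu\ge1$
\begin{equation}\label{A}
C_\nu^{-1}(H/h)^{1+a}\le \frac{n(h)}{n(H)}\le C_\nu (H/h)^{1+b},\qquad 0<h\le H\le h_0 .
\end{equation}
This holds whenever $n$ varies regularly at zero with index $-1-\alpha$, $\alpha\in(0,1)$, for instance for stable and tempered stable subordinators. Nothing is required of the large jumps.

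Let $W$ be an independent standard Brownian motion in $\R^d$, $d\ge1$, and let $M$ be the weak solution of
\[
dM(s)=\beta(\sigma(s),M(s))\,ds+dW(s),\qquad M(0)=x_0 .
\]
Here $\beta(t,x)$ is Borel and grows at most linearly in $x$, locally uniformly in $t$. If $\beta$ does not depend on $t$, then $M$ is a Markov process independent of $\sigma$, as in \cite{APT1}. Put $L(t)=\inf\{s:\sigma(s)>t\}$ and $X(t)=M(L(t))$. The process $X$ is continuous, and $X(t)=M(s)$ for $t\in[\sigma(s-),\sigma(s)]$.

Let $\cS\subset[0,\infty)\times\R^d$ be relatively open, with non-empty connected sections $S_t$, and let $x_0\in S_0$. We write $x=(x',x_d)$. We assume that each point of the relative boundary $\partial\cS$ has a neighbourhood in which, after a rigid motion of $\R^d$,
\[
\cS=\{(t,x):x_d<\phi(t,x')\},
\]
with $\phi$ continuous, and Lipschitz in $x'$ uniformly in $t$. When $d=1$ the variable $x'$ is absent. The surface measure $\Sigma$ on $\partial\cS$ is $dt$ times the $(d-1)$-dimensional Hausdorff measure on $\partial S_t$. Lebesgue measure is denoted by $|\cdot|$. We set
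\[
S_{s,t}=\bigcap_{s\le u\le t}S_u,\qquad \rho(t,x)=\inf\{h\ge0:x\notin S_{t+h}\},
\]
and
\[
\fT=\inf\{t\ge0:X(t)\notin S_t\},\qquad T=L(\fT).
\]
On $\{\fT<\infty\}$ the exit is \emph{trapped} if $\sigma$ jumps at $T$, and \emph{mobile} otherwise. In the second case $\fT=\sigma(T)$.

Conditionally on $\sigma$, Girsanov's theorem \cite[Corollary 3.5.16]{KS} shows that the laws of $M$ and $x_0+W$ are equivalent on bounded time intervals. All our statements concern null sets, so \emph{in the proofs we take $\beta=0$}. We write $\bP^z$ for the law of the L\'evy process $Z(s)=(\sigma(s),W(s))$ started at $z=(t,x)$. Then $T$ is the first $s$ such that the segment $[\sigma(s-),\sigma(s)]\times\{W(s)\}$ is not contained in $\cS$.

\subsection{Trapped exit}
We first identify the null sets of the occupation measure
\[
U^z(G)=\E^z\int_0^T1_G(Z(s))\,ds .
\]

\begin{lem}\label{lem:occ}
For $z=(t_0,x)\in\cS$, the measure $U^z$ is equivalent to Lebesgue measure on $\cS\cap\{t>t_0\}$.
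\end{lem}
\begin{proof}
For $s>0$ the variable $\sigma(s)$ has a density, because $\int_0^{h_0}n=\infty$ \cite[Theorem 27.7]{Sato}. So $Z(s)$ has a density, and $U^z$ is absolutely continuous.

The density of $\sigma(s)-\sigma(0)$ is positive a.e.\ on $(0,h_0)$, since the increment may consist of one jump and an arbitrarily small remainder. Brownian motion killed outside a connected open set $B$ has a positive density on $B$. Hence, from any point of a cylinder $[t_1,t_2]\times B\subset\cS$ with $t_2-t_1\le h_0$, the occupation density is positive a.e.\ in the later part of the cylinder. Finally, $z$ is joined to any later point of $\cS$ by a finite chain of such cylinders. To see this, cover the time interval by finitely many intervals during each of which some ball stays in $S_t$, and connect consecutive balls inside a common section.
\end{proof}

For $s\ge0$, let $\mu_s$ be the image under $x\mapsto(s+\rho(s,x),x)$ of the standard Gaussian measure restricted to $\{x\in S_s:\rho(s,x)<\infty\}$. It records when and where the points of $S_s$ are run over by the boundary. Put $\mu=\sum_j2^{-j}\mu_{q_j}$, where $(q_j)$ lists the non-negative rationals.

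\begin{thm}\label{thm:trapped}
The law of $(\fT,X(\fT))$ on the event of a trapped exit is equivalent to $\mu$. Moreover $\mu_s\ll\mu$ for every $s\ge0$.
\end{thm}
\begin{proof}
A trapped exit is a jump of $\sigma$, at a time $s\le T$, of size at least $\rho(Z(s-))$. By the compensation formula,
\begin{equation}\label{eq:comp}
\bP^z\big(\text{trapped},\ (\fT,X(\fT))\in G\big)=\int \nu\big([\rho,\infty)\big)\,1_G(t+\rho,x)\,U^z(dt,dx),
\end{equation}
where $\rho=\rho(t,x)$. Let $\Xi$ be the set of $(t,x)\in\cS$ with $(t+\rho,x)\in G$. If $(t,x)\in\Xi$, then $(t',x)\in\Xi$ for all $t'\in[t,t+\rho)$. So, by Fubini's theorem, the following are equivalent: $|\Xi|>0$; $|\Xi\cap\{\rho<h_0\}|>0$; $\mu(G)>0$; $\mu_s(G)>0$ for some $s\geq0$. Since $\nu([\rho,\infty))>0$ for $\rho<h_0$, Lemma \ref{lem:occ} concludes the proof.
\end{proof}

\subsection{Mobile exit}
Let $\cR$ be the set of points $(t,x)\in\partial\cS$ such that, for some $\epsilon>0$,
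\[
\int_0^\epsilon\dist(x,S_{t,t+h})^2\,\nu(dh)<\infty .
\]
Our main result is the following. It is proved in Section \ref{sec:graph}.

\begin{thm}\label{thm:mobile}
The law of $(\fT,X(\fT))$ on the event of a mobile exit is equivalent to the restriction of $\Sigma$ to $\cR$. In particular it is absolutely continuous with respect to $\Sigma$, and a mobile exit has positive probability if and only if $\Sigma(\cR)>0$.
\end{thm}

\begin{rmk}
For $\sigma(s)=s$ every exit is mobile, and absolute continuity fails by \cite{KW}. So the theorem is a genuine effect of memory. The condition $b<1$ in \eqref{A} is essential to our proof, most visibly in Lemma \ref{lem:hardy}.
\end{rmk}

\subsection{Absolute continuity}
We can now decide when $\fT$ has a density.

\begin{thm}\label{thm:density}
The law of $\fT$ is absolutely continuous on $(0,\infty)$ if and only if, for every $s\ge0$ and every ball $B$, the function $t\mapsto|B\cap S_{s,t}|$ is absolutely continuous on $[s,\infty)$.
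\end{thm}
\begin{proof}
By Theorem \ref{thm:mobile}, the mobile part of the law of $\fT$ is absolutely continuous. By Theorem \ref{thm:trapped}, the trapped part is absolutely continuous if and only if, for every $s$, the map $x\mapsto s+\rho(s,x)$ sends Lebesgue measure on $S_s$ to a measure which does not charge null subsets of $(s,\infty)$. This is the stated condition, because $S_{s,t}=\{x\in S_s:s+\rho(s,x)>t\}$.
\end{proof}

In one dimension Theorems \ref{thm:trapped} and \ref{thm:mobile} take the following form.

\begin{cor}\label{cor:line}
Let $S_t=(-\infty,\phi(t))$ with $\phi$ continuous, and put $\phi^s(t)=\min_{[s,t]}\phi$. The law of $\fT$ on $(0,\infty)$ has the same null sets as
\[
1_{\cR}(t)\,dt+\sum_j2^{-j}\,|d\phi^{q_j}|(t),\qquad
\cR=\Big\{t:\int_0^1\big(\phi(t)-\phi^t(t+h)\big)^2\nu(dh)<\infty\Big\}.
\]
It is absolutely continuous if and only if every $\phi^s$ is locally absolutely continuous.
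\end{cor}

\begin{exmp}
Suppose that $\phi$ is continuous and locally of bounded variation. The measure $|d\phi^s|$ is dominated by the negative variation of $\phi$. So $\fT$ has a density as soon as the negative variation is absolutely continuous, however singular the positive variation is. On the other hand, if $\phi$ is non-increasing then $\fT$ has a density only if $\phi$ is locally absolutely continuous.
\end{exmp}

\begin{exmp}
Let $S_t=D+\gamma(t)$, where $D$ is a bounded Lipschitz domain and $\gamma$ is a continuous curve. For $s\le t\le t'$, the set $S_{s,t}\setminus S_{s,t'}$ lies within distance $\max_{[t,t']}|\gamma-\gamma(t)|$ of $\partial S_t$. Hence $\fT$ has a density whenever $\gamma$ is locally absolutely continuous. For an arbitrary continuous $\gamma$, any singular part comes from trapped exits.
\end{exmp}

\section{Mobile exit through a graph}\label{sec:graph}
\subsection{Reduction to a model problem}
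Write $p=(t,x')\in\R^d$. We say that $(p,x_d)$ lies \emph{over} $F\subset\R^d$ if $p\in F$. In the \emph{model problem}, \eqref{A} holds for all $0<h\le H<\infty$, and
\[
\cS=\{(p,x_d)\in\R^{1+d}:x_d<\phi(p)\},
\]
where $\phi$ is bounded, continuous and $K$-Lipschitz in $x'$. We identify $\partial\cS$ with $\R^d$, so that $\Sigma$ is equivalent to Lebesgue measure. Let $\Gamma_F$ be the event of a mobile exit over the Borel set $F$.

\begin{prop}\label{prop:model}
In the model problem:
\begin{itemize}
\item[(i)] if $|F\cap\cR|=0$, then $\bP^z(\Gamma_F)=0$ for all $z\in\cS$;
\item[(ii)] if $|F\cap\cR|>0$, then $\bP^z(\Gamma_F)>0$ for some $z\in\cS$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:mobile}, given Proposition \ref{prop:model}]
It suffices to consider Borel sets $F\subset O\cap\partial\cS$, where $O\subset\{t>0\}$ is a small open box in which $\cS$ is a subgraph. Extend $\phi$ to $\R^d$, and replace $\nu$ on $(h_0,\infty)$ by $n(h_0)(h/h_0)^{-1-a}dh$. This defines a model problem, with the same set $\cR$ in $O$.

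Let $\Gamma_F'$ be the event that $\Gamma_F$ occurs and that, up to $T$, the segments $[\sigma(s-),\sigma(s)]\times\{W(s)\}$ stay in $O$ and have length at most $h_0$. The jumps larger than $h_0$ form an independent compound Poisson process. Hence the set $O_F=\{z\in O\cap\cS:\bP^z(\Gamma_F')>0\}$ is the same in the two problems. On $\Gamma_F$, the path shifted by some positive rational $s<T$ belongs to $\Gamma_F'$, and $Z(s)$ has a density. So, in either problem, $\bP^z(\Gamma_F)>0$ implies $|O_F|>0$. Conversely, by Lemma \ref{lem:occ} and the Markov property, $|O_F|>0$ implies $\bP^z(\Gamma_F)>0$ for every $z\in\cS$ with time coordinate $0$. Therefore $\bP^{(0,x_0)}(\Gamma_F)>0$ if and only if $|F\cap\cR|>0$.
\end{proof}

From now on we work in the model problem. The constants $c,C>0$ depend only on $d,K,a,b,C_\nu$. From \eqref{A} we get $\onu(h)\asymp h\,n(h)$ and
\begin{equation}\label{eq:scal}
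c\Big(\frac Hh\Big)^a\le\frac{\onu(h)}{\onu(H)}\le C\Big(\frac Hh\Big)^b\quad(h\le H),\qquad
\int_0^\infty\min\Big(1,\frac hR\Big)\nu(dh)\le C\onu(R).
\end{equation}
By subadditivity of $\min(1,\cdot/R)$ it follows that
\begin{equation}\label{eq:inc}
\E\min\Big(1,\frac{\sigma(s)-\sigma(0)}{R}\Big)\le Cs\,\onu(R).
\end{equation}
Put $\ell(h)=\onu(h)^{-1/2}$ and let $r$ be the inverse function of $\ell$. Thus $X$ needs a time of order $r(y)$ to travel a distance $y$. For a function $u$ of $t$, and possibly of other variables, we write
\[
D_hu(t)=u(t+h)-u(t),\qquad \underline u_h(t)=\min_{[t,t+h]}u .
\]
The norm $\|\cdot\|$ is that of $L^2(\R^d,dp)$. The generator of $Z$ is
\[
\cA u=\tfrac12\Delta_xu+\int_0^\infty D_hu\,\nu(dh).
\]

\subsection{A maximal inequality}
For $\delta>0$ let $m(h)=\onu(h)h^{-1}\min(1,\delta/h)$. Since $|(\log m)'|\le C/h$, there is $C_0\geq1$, independent of $\delta$, such that
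\begin{equation}\label{eq:m}
m(H-h)\le(1+C_0h/H)\,m(H)\quad(h\le H/2),\qquad\int_R^\infty m\le C\onu(R).
\end{equation}
Define on $\R^{1+d}$
\[
J_\delta(t,x)=\int_0^\infty\dist(x,S_{t,t+h})^2m(h)\,dh,\qquad
J^*_\delta(p,x_d)=\int_0^\infty\big(x_d-\underline\phi_h(p)\big)_+^2m(h)\,dh .
\]
Then $J_\delta\le J_\delta^*\le(1+K^2)J_\delta$. Both functions are lower semicontinuous, and they are finite and continuous in $\cS$. On $\partial\cS$ they are finite exactly on $\cR$. Wherever they are finite, they tend to $0$ as $\delta\downarrow0$.

The next lemma shows that $J_\delta$ cannot become large unless trapped exits are likely.

\begin{lem}\label{lem:max}
For $z\in\cS$, $\delta>0$ and $0<\eta\le1$,
\[
\eta\,\bP^z\Big(\sup_{s<T}J_\delta(Z(s))>\eta\Big)\le J_\delta(z)+C\,\bP^z(\text{trapped}).
\]
\end{lem}
\begin{proof}
Let $u=\min(J_\delta,1)$ and let $(P_s)$ be the semigroup of $Z$. Fix $(t,x)\in\cS$ and $R<\rho(t,x)$, and take $\kappa>0$ with $B(x,\kappa)\subset S_{t,t+R}$. Let $h\le R/2$ and $|\xi|<\kappa$. Since $S_{t+h,t+H}\supset S_{t,t+H}$, \eqref{eq:m} gives
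\[
J_\delta(t+h,x+\xi)\le\Big(1+\frac{C_0h}R\Big)\int_R^\infty\dist(x+\xi,S_{t,t+H})^2m(H)\,dH .
\]
For any non-empty set $G$,
\[
\dist(x+\xi,G)^2+\dist(x-\xi,G)^2\le2\dist(x,G)^2+2|\xi|^2 .
\]
Using the symmetry of $W$, \eqref{eq:inc} and \eqref{eq:m}, we obtain, if $J_\delta(t,x)<1$,
\[
P_\epsilon u(t,x)-u(t,x)\le C\epsilon\,\onu(R)+\bP(|W(\epsilon)-W(0)|\ge\kappa).
\]
This is trivially true also if $J_\delta(t,x)\ge1$. Hence the functions $(P_\epsilon u-u)/\epsilon$ are bounded above uniformly on compact subsets of $\cS$, and their upper limit as $\epsilon\to0$ is at most $C\onu(\rho)$.

The function $u_\epsilon=\epsilon^{-1}\int_0^\epsilon P_su\,ds$ satisfies Dynkin's formula, with $(P_\epsilon u-u)/\epsilon$ in the role of $\cA u_\epsilon$. Moreover $u_\epsilon(z)\to u(z)$, and $\liminf u_\epsilon\ge u$ everywhere by lower semicontinuity. Let $\tau\le T$ be a bounded stopping time before which $Z$ stays in a fixed compact subset of $\cS$. Fatou's lemma and \eqref{eq:comp} give
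\[
\E^zu(Z(\tau))\le u(z)+C\,\E^z\int_0^T\onu(\rho(Z(s)))\,ds=u(z)+C\,\bP^z(\text{trapped}).
\]
Now stop also when $J_\delta(Z)$ first exceeds $\eta$, and exhaust $\cS$ by compact sets.
\end{proof}

\subsection{An inner approximation of the boundary}
We call a function $\psi:\R^d\to\R$ \emph{$(\eta,\delta)$-admissible} if it is bounded, continuous, $K$-Lipschitz in $x'$, and
\[
\int_0^\delta\big(\psi(p)-\underline\psi_h(p)\big)^2\nu(dh)\le\eta\qquad\text{for every }p .
\]
The integrand increases with $h$, and $\nu(h,2h)\ge c\onu(h)$. So there is $\eta_1>0$ such that, if $\eta\le\eta_1$,
\begin{equation}\label{eq:drop}
\psi-\underline\psi_h\le\ell(h)/16\qquad(h\le\delta/2).
\end{equation}
We always take $\eta\le\eta_1$ for admissible functions. Note that only the decrease of $\psi$ in time is restricted.

\begin{lem}\label{lem:psi}
For small $\eta>0$, the function $\psi(p)=\sup\{x_d:J_\delta^*(p,x_d)\le\eta\}$ is $(C\eta,\delta)$-admissible, and $\{x_d<\psi\}=\cS\cap\{J_\delta^*<\eta\}$.
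\end{lem}
\begin{proof}
As a function of $x_d$, $J_\delta^*$ vanishes below $\inf\phi$, is strictly increasing where positive and finite, and is infinite above $\phi(p)$. Thus $\inf\phi\le\psi\le\phi$. The set $\{x_d\le\psi\}=\{J^*_\delta\le\eta\}$ is closed, and the set $\{x_d<\psi\}=\cS\cap\{J_\delta^*<\eta\}$ is open. So $\psi$ is continuous. It is $K$-Lipschitz in $x'$ because every $\underline\phi_h$ is.

Fix $p=(t,x')$ and put
\[
a_H=\big(\psi(p)-\underline\phi_H(p)\big)_+,\qquad a^*(h)=\sup_{H\ge2h}\frac{2h}Ha_H .
\]
Both functions are non-decreasing, and $\int a_H^2m(H)\,dH\le\eta$. Let $x_d=\psi(p)-C_0a^*(h)$. We have $\underline\phi_{H-h}(t+h,x')\ge\underline\phi_H(p)$, and $a_H\le a^*(h)$ for $H\le2h$. By \eqref{eq:m},
\[
J_\delta^*(t+h,x',x_d)\le\int_{2h}^\infty a_H^2\Big(1-\frac{2C_0h}H\Big)_+^2\Big(1+\frac{C_0h}H\Big)m(H)\,dH\le\eta .
\]
It follows that $\psi(p)-\underline\psi_h(p)\le C_0a^*(h)$. By monotonicity, $a^*(h)^2\le Ch^2\int_{2h}^\infty a_H^2H^{-3}dH$. Hence \eqref{eq:scal} gives
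\[
\int_0^\delta a^*(h)^2\nu(dh)\le C\int_0^\infty a_H^2\,\frac{(H\wedge\delta)^2\,\onu(H\wedge\delta)}{H^3}\,dH\le C\int_0^\infty a_H^2m(H)\,dH\le C\eta .\qedhere
\]
\end{proof}

The increase of a function is controlled, on average, by its decrease.

\begin{lem}\label{lem:hardy}
For $u\in L^2(\R^d)$ and $0<R\le\infty$, put $I^\pm(R)=\int_0^R\|(D_hu)^\pm\|^2\nu(dh)$. Then
\[
I^+(R)^{1/2}\le C\sum_{j\ge0}2^{-j(1-b)/2}\,I^-(2^jR)^{1/2}.
\]
\end{lem}
\begin{proof}
Let $u_1=D_hu(t,x')$ and $u_2=D_hu(t+h,x')$, so that $u_1+u_2=D_{2h}u(t,x')$. We have
\[
\big((u_1^+)^2+(u_2^+)^2\big)^{1/2}\le u_1^++u_2^+\le(u_1+u_2)^++u_1^-+u_2^- .
\]
Therefore $\sqrt2\,\|(D_hu)^+\|\le\|(D_{2h}u)^+\|+2\|(D_hu)^-\|$. Since $\|D_hu\|\le2\|u\|$, iteration gives
\[
\|(D_hu)^+\|\le\sqrt2\sum_{j\ge0}2^{-j/2}\|(D_{2^jh}u)^-\| .
\]
Take the norm in $L^2((0,R),\nu)$ and use $2^{-j}n(2^{-j}H)\le C2^{jb}n(H)$.
\end{proof}

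\subsection{Approach to an admissible boundary}
In this subsection $\psi$ is $(\eta,\delta)$-admissible, $\Omega=\{x_d<\psi\}$, and $Y(p,x_d)=\psi(p)-x_d$. Let $\zeta$ be the exit time of $Z$ from $\Omega$. Let $T_\Omega$ and $\rho_\Omega$ be defined as $T$ and $\rho$, with $\Omega$ in place of $\cS$. Then $T_\Omega\le\zeta$.

We call $p$ \emph{regular} if $D_h\psi(p)\le\ell(h)$ for some arbitrarily small $h>0$.

\begin{lem}\label{lem:reg}
Almost every $p$ is regular. If $p$ is regular, then $\zeta\to0$ in $\bP^{(p,x_d)}$-probability as $x_d\uparrow\psi(p)$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:hardy} to $u=\vartheta\psi$, with $\vartheta\ge0$ smooth and compactly supported. Since $I^-(\infty)<\infty$, we get $\int_0^1(D_h\psi(p))^2\nu(dh)<\infty$ for a.e.\ $p$. On the other hand $\int_0^1\ell^2\,d\nu=\infty$. This proves the first claim.

Let $D_h\psi(p)\le\ell(h)$ with $h\le\delta/2$. By \eqref{eq:drop}, $\psi(t+u,x')\le\psi(p)+2\ell(h)$ for $0\le u\le h$. Start $Z$ at $(p,\psi(p))$ and observe it at time $c\,\ell(h)^2$. By \eqref{eq:inc} and Brownian scaling, it lies in $\{x_d>\psi\}$ with probability bounded below independently of $h$. By Blumenthal's zero-one law, $Z$ a.s.\ visits this open set at arbitrarily small times. The second claim follows by translating the path slightly downwards.
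\end{proof}

For $A\ge1$, we call $z=(t,x)\in\Omega$ \emph{$A$-tame} if $y=Y(z)$ satisfies
\[
r(y)\le\delta/2\qquad\text{and}\qquad\psi(t+r(y),x')\le\psi(t,x')+Ay .
\]
For a Borel set $F$, let $\Gamma^\Omega_F$ be the event that $\zeta<\infty$, $Z$ is continuous at $\zeta$, and $Z(\zeta)$ lies over $F$.

\begin{lem}\label{lem:tame}
There is $A\geq 1$, depending only on $d,K,a,b,C_\nu$, with the following property. If $\bP^z(\Gamma_F^\Omega)>0$ for some $z\in\Omega$, then the supremum of $\bP^z(\Gamma_F^\Omega)$ over $A$-tame points $z$ equals $1$.
\end{lem}
\begin{proof}
Let $s_0=0$. Given $z_j=Z(s_j)=(t,x)\in\Omega$, put $y=\min(Y(z_j),\ell(\delta/2))$. Let $s_{j+1}$ be the first time after $s_j$ at which
\[
|W-x|\ge\frac y{4(1+K)}\qquad\text{or}\qquad\sigma>t+r(y).
\]
The sequence ends if $z_{j+1}\notin\Omega$. By \eqref{eq:drop}, $Y(Z)\ge Y(z_j)/2$ on $[s_j,s_{j+1}]$, except possibly at $s_{j+1}$ if $\sigma$ jumps over $t+r(y)$ at that time.

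If the sequence is infinite and $z_j$ converges, then the steps shrink, so $Y(z_j)\to0$. In that case, by quasi-left continuity, $s_j\uparrow\zeta$ and $z_j\to Z(\zeta)$. Thus, up to a null set, $\Gamma_F^\Omega$ is the event that the sequence is infinite and converges to a point over $F$. By L\'evy's zero-one law, $\bP^{z_j}(\Gamma_F^\Omega)\to1$ a.s.\ on $\Gamma_F^\Omega$. It remains to show that a.s.\ on this event infinitely many $z_j$ are $A$-tame.

Condition on the past at $s_j$, and suppose that $y=Y(z_j)$. Put
\[
\xi_j=\min\big(\log(|Y(z_{j+1})|/y),\ \log A\big).
\]
Let $\lambda$ be the time that $\sigma$ needs, after $s_j$, to pass $t+r(y)$. Either $Y(z_{j+1})\ge y/2$ or $s_{j+1}=s_j+\lambda$. Given $\sigma$ and the first $d-1$ coordinates of $W$, the variable $Y(Z(s_j+\lambda))$ is Gaussian with variance $\lambda$. By \eqref{eq:inc}, $\bP(\lambda\le uy^2)\le Cu$. Hence $\bP(|Y(z_{j+1})|\le uy)\le C\sqrt u$ for $0<u<1/2$. So $\E(\xi_j^-)^2\le C$, with $C$ independent of $A$.

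With probability at least $c$, the step ends with a jump of $\sigma$ into $(t+r(y),t+2r(y)]$. Indeed it suffices that, during a time equal to a small multiple of $y^2$, $W$ stays in its ball, $\sigma$ has one jump in $(r(y),3r(y)/2)$, and its other jumps add up to less than $r(y)/2$. If $z_j$ is not $A$-tame, then on this event
\[
Y(z_{j+1})\ge(A+1)y-y/16-y/4\ge Ay .
\]
So at such points $\E\xi_j\ge c\log A-C\ge1$, provided $A$ is large, and the variance of $\xi_j$ is bounded. By the strong law for martingales, $\sum\xi_j=+\infty$ a.s.\ on the part of $\Gamma_F^\Omega$ where only finitely many $z_j$ are $A$-tame. This contradicts $Y(z_j)\to0$, so that part is null.
\end{proof}

We fix this $A$ from now on. A Borel function $v:\R^{1+d}\to[0,1]$ is a \emph{subsolution} if
\begin{equation}\label{eq:sub}
v(z)\le\E^z\Big[v(Z(\tau))+\int_0^\tau\onu(\rho_\Omega(Z(s)))\,ds\Big]
\end{equation}
whenever $\tau$ is the exit time from a ball centred at $z$ with closure in $\Omega$. For $z=(t,x)\in\Omega$ and $y=Y(z)$, put $Q_z=(t,t+r(y))\times B(x',3y)$. The following estimate is proved in Appendix \ref{app}.

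\begin{prop}\label{prop:key}
There are $\eta_0\in(0,\eta_1]$ and $c_0>0$, depending only on $d,K,a,b,C_\nu$, with the following property. Let $\psi$ be $(\eta_0,\delta)$-admissible, let $z$ be $A$-tame and put $y=Y(z)$. Let $v$ be a subsolution such that $v(p,x_d)\to0$ as $x_d\uparrow\psi(p)$, for all $p\in Q_z$ outside a set of measure at most $\eta_0|Q_z|$. Then
\[
\E^z\big[1-v(Z(y^2));\ T_\Omega>y^2\big]\ge c_0 .
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:model}}
Fix $\eta\le1$ so small that the function $\psi$ of Lemma \ref{lem:psi} is $(\eta_0,\delta)$-admissible for every $\delta$.

\emph{Proof of} (i). Suppose that $\bP^z(\Gamma_F)>0$. By inner regularity we may assume that $F$ is compact, and that either $F\cap\cR=\emptyset$ or $|F|=0$.

Let $\tau_j$ be the minimum of $T$, $j$ and the exit time of $Z$ from the $j$-th set of a compact exhaustion of $\cS$. By \eqref{eq:comp}, $Z(T-)\in\cS$ a.s.\ at a trapped exit. So, up to a null set, $\Gamma_F$ is the event that $\tau_j<T$ for all $j$ and $Z(\tau_j)$ converges to a point over $F$. By L\'evy's zero-one law, $\sup_{z\in\cS}\bP^z(\Gamma_F)=1$.

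Choose $z$ with $\bP^z(\Gamma_F)>1-\epsilon$, so that $\bP^z(\text{trapped})<\epsilon$. Then choose $\delta$ with $J_\delta(z)<\epsilon$. Apply Lemma \ref{lem:max} at the level $\eta/(2+2K^2)$. If $\epsilon$ is small, then with positive probability
\[
\Gamma_F\text{ occurs and }J_\delta^*(Z(s))\le\eta/2\text{ for all }s<T .
\]
On this event $J_\delta^*(Z(T))<\infty$ by lower semicontinuity, which rules out $F\cap\cR=\emptyset$. Hence $|F|=0$. On the same event $Z$ stays in $\Omega$ before $T$, so $\zeta=T$ and $\Gamma_F^\Omega$ occurs.

Let $v(z)=\bP^z(\Gamma_F^\Omega)$ in $\Omega$ and $v=0$ elsewhere. By the strong Markov property $v(z)=\E^zv(Z(\tau))$ for $\tau$ as in \eqref{eq:sub}, so $v$ is a subsolution. By Lemma \ref{lem:reg}, $v(p,x_d)\to0$ as $x_d\uparrow\psi(p)$ for every regular $p\notin F$, hence for a.e.\ $p$. Proposition \ref{prop:key} and the Markov property give $v\le1-c_0$ at all $A$-tame points. Since $v$ does not vanish identically, this contradicts Lemma \ref{lem:tame}.

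\emph{Proof of} (ii). Since $J_\delta^*\to0$ on $\cR$, there are $\delta>0$ and a compact set $F'\subset F$, with $|F'|>0$, such that $J_\delta^*(p,\phi(p))\le\eta$ on $F'$. Then $\psi=\phi$ on $F'$. By Lemma \ref{lem:reg} and the strong density theorem \cite[Chapter IV]{Saks}, there is a regular $p\in F'$ which is a density point of $F'$ with respect to all rectangles with sides parallel to the axes. Hence for a suitable small $h$ the point $z=(p,\psi(p)-\ell(h))$ is $A$-tame and satisfies $|Q_z\setminus F'|\le\eta_0|Q_z|$.

Let $G_j$ be the event that $T_\Omega<\infty$, the jump of $\sigma$ at $T_\Omega$ is at most $1/j$, and $Z(T_\Omega)$ lies over the $1/j$-neighbourhood of $F'$. Put $v_j(\cdot)=1-\bP^{\cdot}(G_j)$ in $\Omega$ and $v_j=0$ elsewhere. For $\tau$ as in \eqref{eq:sub}, the event $\{T_\Omega\le\tau\}$ is a trapped exit from $\Omega$ at time $\tau$. By the compensation formula, its probability is the expectation of the integral in \eqref{eq:sub}. So $v_j$ is a subsolution, by the strong Markov property. By Lemma \ref{lem:reg}, $v_j$ tends to $0$ at the boundary over every regular point of $F'$.

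Proposition \ref{prop:key} now gives $\bP^z(G_j)\ge c_0$ for all $j$. The events $G_j$ decrease to the event of a mobile exit from $\Omega$ over $F'$. Since $\Omega\subset\cS$ and $\psi=\phi$ on $F'$, this is also a mobile exit from $\cS$. Thus $\bP^z(\Gamma_F)\ge c_0$. \qed

\section{A Neuronal Model}\label{sec:neuron}
\subsection{A stimulus in physical time}
In the LIF model of \cite{APT1} the stimulus is time-changed together with the rest of the dynamics. We now let it act in physical time. Let $I(t)$ be the integrated input, which is any continuous function with $I(0)=0$. Let $\theta>0$ be the time constant of the membrane and $\hat V$ the resting potential. Measuring the potential in units of the noise intensity, consider
\[
V(t)=V_0-\frac1\theta\int_0^t\big(V(u)-\hat V\big)\,dL(u)+I(t)+W(L(t)).
\]
The neuron fires at the first time $\fT$ at which $V$ reaches $V_{th}>V_0$. The process $X=V-I$ is of the type considered in Section \ref{sec:constr}, with $\beta(t,x)=-(x+I(t)-\hat V)/\theta$, and $\fT$ is its passage time through $\phi=V_{th}-I$. By Corollary \ref{cor:line}, the spike time has a density if and only if every running maximum $t\mapsto\max_{[s,t]}I$ is locally absolutely continuous.

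For frozen noisy inputs, as in \cite{TM}, we obtain the following transition.

\begin{prop}
Let $n(h)\asymp h^{-1-\alpha}$ near zero, with $\alpha\in(0,1)$. For almost every path $I$ of a fractional Brownian motion with Hurst index $\gamma\in(0,1)$, the following holds.
\begin{itemize}
\item[(i)] If $\gamma\le\alpha/2$, the law of $\fT$ is singular, and spikes a.s.\ occur only during traps.
\item[(ii)] If $\gamma>\alpha/2$, the mobile part of the law of $\fT$ is equivalent to Lebesgue measure on $(0,\infty)$, and the trapped part is non-zero and singular.
\end{itemize}
\end{prop}
\begin{proof}
By the law of the iterated logarithm \cite{Orey}, for each fixed $t>0$ we have a.s.
\[
\limsup_{h\downarrow0}h^{-\gamma}\big(I(t\pm h)-I(t)\big)=\infty
\]
for both signs. By Fubini's theorem, a.s.\ this holds for a.e.\ $t$. A running maximum grows only at times at which $I$ has a local maximum from the left, and these times form a null set. Since $I$ is not monotone, the trapped part is non-zero and singular.

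If $t\in\cR$, then $\max_{[t,t+h]}I-I(t)=O(h^{\alpha/2})$. So $|\cR|=0$ when $\gamma\le\alpha/2$. When $\gamma>\alpha/2$, the path is locally H\"older continuous of some order larger than $\alpha/2$, so $\cR=[0,\infty)$. Theorem \ref{thm:mobile} concludes the proof.
\end{proof}

For comparison, the Markov neuron has a spike density for every $\gamma>1/2$, by \cite{Lee} and Girsanov's theorem. With memory, every input of this family produces a sharply timed component, and the smooth component survives down to $\gamma>\alpha/2$.

\appendix
\section{Proof of Proposition \ref{prop:key}}\label{app}
\subsection{Normalization and smoothing of the boundary}
The change of scale $(s,t,x)\mapsto(s/y^2,t/r(y),x/y)$ preserves \eqref{A}, the constant $K$ and the admissibility constant $\eta$. So we may assume that
\[
\onu(1)=1,\qquad\delta\ge2,\qquad z=(0,0,-1),\qquad\psi(0,0)=0,\qquad\psi(1,0)\le A .
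\]
We write $\eta$ for $\eta_0$, which is to be chosen. By \eqref{eq:drop}, $-1/16\le\psi(t,0)\le A+1$ on $[0,1]$, so $|\psi|\le C$ on $Q_z$.

Fix a smooth $\vartheta:\R^d\to[0,1]$ supported in $(\frac1{16},\frac{15}{16})\times B(0,3)$ and equal to $1$ on $[\frac18,\frac78]\times B(0,2)$. Put $\tpsi=\vartheta\psi$ and $\varpi(h)=\|D_h\tpsi\|$. The function $\tpsi$ is bounded by $C$ and is $C$-Lipschitz in $x'$. For $h\le1/16$ we have $(D_h\tpsi)^-\le\vartheta\,(D_h\psi)^-+C|D_h\vartheta|$. Hence, in the notation of Lemma \ref{lem:hardy}, $I^-(R)\le C(\eta+\min(1,R^{2-b}))$ for all $R$. That lemma then gives
\[
\int_0^R\varpi^2\,d\nu\le C\big(\eta+R^{(1-b)/2}\big).
\]

Let $y_k=2^{-k}$ and $r_k=r(y_k)$, so that $\onu(r_k)=y_k^{-2}$. We use parameters $0<\theta\le1/(16+16K)$, $\Lambda\ge1$, $0<R\le1/16$ and an integer $k_0\ge4$. The constants $c,C$ do not depend on them, nor on $\eta$. Put
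\[
\ve^2=\eta+\int_0^R\varpi^2\,d\nu+y_{k_0}^2\onu(R).
\]
We can make $\ve$ as small as we wish, uniformly in $\psi$ and $\nu$, by taking $\eta$ and $R$ small and then $k_0$ large. We assume $\ve\le1$, so that $r_{k_0}\le R$. All sums below run over $k\ge k_0$.

Let $\varphi$ be a smooth even probability density supported in the unit ball of $\R^{d-1}$, and define
\[
\psi_k(t,x')=\frac1{r_k}\int_0^{r_k}\!\!\int\tpsi(t-h,x'-\theta y_k\xi)\,\varphi(\xi)\,d\xi\,dh .
\]
Only past values are averaged, so \eqref{eq:drop} gives
\begin{equation}\label{eq:below}
\psi_k\le\psi+y_k/8\qquad\text{on }[\tfrac3{16},\tfrac78]\times B(0,\tfrac32).
\end{equation}
We write $\nabla'$ for the gradient in $x'$, and
\[
\cE(u)=\int_0^\infty\|D_hu\|^2\nu(dh),\qquad\Phi_k(u)=\min\big(|u|^3/y_k,\ y_k^2\big).
\]

\begin{lem}\label{lem:sq}
We have
\begin{gather}
\sum_ky_k^{-2}\|\psi_k-\tpsi\|^2\le C(\theta^2+\ve^2),\label{L1}\\
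\sum_ky_k^2\|\nabla'^2\psi_k\|^2\le C\theta^{-2},\qquad\sum_ky_k^2\,\cE(\nabla'\psi_k)\le C\theta^{-2}\ve^2,\label{L2}\\
\sum_k\Big(y_k\int_0^R\|D_h\psi_k\|\,\nu(dh)\Big)^2\le C\ve^2,\label{L3}\\
\sum_k\int_0^R\!\!\int\Phi_k(D_h\psi_k)\,dp\,\nu(dh)\le C(\theta^2+\ve^2).\label{L4}
\end{gather}
\end{lem}
\begin{proof}
Since $\sum_{k:\,r_k\ge h}y_k^{-2}r_k^{-1}\le C\onu(h)/h\le Cn(h)$, and since $\varpi$ is subadditive,
\begin{equation}\label{L0}
\sum_k\frac{\varpi(r_k)^2}{y_k^2}\le\sum_k\frac4{y_k^2r_k}\int_0^{r_k}\varpi(h)^2dh\le C\ve^2 .
\end{equation}
The second inequality bounds the contribution of the time average to \eqref{L1}. For the space average use Plancherel's theorem, $\|\nabla'\tpsi\|\le C$, and $\sum_ky_k^{-2}|1-\widehat\varphi(\theta y_k\xi)|^2\le C\theta^2|\xi|^2$.

Similarly, $\sum_ky_k^2|\xi|^2|\widehat\varphi(\theta y_k\xi)|^2\le C\theta^{-2}$. Applied to $\nabla'\tpsi$, this gives the first bound in \eqref{L2}. Applied to $D_h\tpsi$, it gives the part $h\le R$ of the second. For $h>R$ use $\|\nabla'\psi_k\|\le C$.

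Next, $\|D_h\psi_k\|\le\min(\varpi(h),h\varpi(r_k)/r_k)$. So the parts $h\le r_k$ of \eqref{L3} and \eqref{L4} follow from \eqref{eq:scal}, \eqref{L0} and $\Phi_k(u)\le u^2$. Since $\int_{r_k}^\infty\ell\,d\nu=2/y_k$, the Cauchy--Schwarz inequality gives
\[
\Big(y_k\int_{r_k}^R\varpi\,d\nu\Big)^2\le2\int_{r_k}^R\varpi^2\,\frac{y_k}\ell\,d\nu .
\]
The sum of the $y_k$ with $r_k\le h$ is at most $2\ell(h)$, so \eqref{L3} follows. Finally,
\[
\Phi_k(D_h\psi_k)\le8\Phi_k(D_h\tpsi)+8\big(D_h(\psi_k-\tpsi)\big)^2,\qquad\sum_k\Phi_k(u)\le Cu^2 .
\]
Hence the part $h>r_k$ of \eqref{L4} is at most $C\ve^2+C\sum_k\onu(r_k)\|\psi_k-\tpsi\|^2$, and \eqref{L1} applies.
\end{proof}

We also need the sector inequality. By \eqref{A} and \eqref{eq:scal}, $|f(i\xi)|\le C\onu(1/|\xi|)\le C\operatorname{Re}f(i\xi)$ for real $\xi\neq0$. So Plancherel's theorem in $t$ gives, for compactly supported Lipschitz functions $u_1,u_2$,
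\begin{equation}\label{eq:sector}
\Big|\iint u_1\,D_hu_2\,\nu(dh)\,dp\Big|\le C\,\cE(u_1)^{1/2}\cE(u_2)^{1/2}.
\end{equation}

\subsection{The test function}
Take a smooth function $\chi_*\ge0$ which is positive exactly on $(\frac12,2)$. For $y>0$ put
\[
\chi(y)=\frac{y\,\chi_*(y)^4}{\sum_{j\in\mathbb Z}\chi_*(2^jy)^4},\qquad\chi_k(y)=y_k\chi(y/y_k),\qquad\Theta_k=\chi_k''\,1_{[y_k,\infty)},
\]
and extend these functions by zero. Then $\chi'^2+\chi''^2\le C\chi$, and $\chi_k+\chi_{k+1}=y$ on $[y_{k+1},y_k]$. Hence $\Theta_k$ is smooth, $\int\Theta_k=-1$, and $\chi_k''=\Theta_k-\Theta_{k+1}$.

\begin{lem}
Let $U:\R\to[0,\Lambda]$ be smooth and put $q=(\int\chi_kU'^2)^{1/2}$. Let $\overline U$ be the mean of $U$ on $[y_k,\frac32y_k]$. Then, for every $u\in\R$,
\begin{align}
\Big|\int\Theta_k(y)\big(U(y+u)-U(y)\big)dy\Big|&\le C|u|y_k^{-1}q+C\Lambda u^2y_k^{-2},\label{S1}\\
\Big|\int\chi_k(y)\big(U(y+u)-U(y)\big)dy\Big|&\le C|u|y_kq+C\Lambda\Phi_k(u),\label{S2}\\
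\int\Theta_kU&\le-\overline U+Cq .\label{S3}
\end{align}
\end{lem}
\begin{proof}
The Cauchy--Schwarz inequality gives
\[
\Big|\int\Theta_kU'\Big|\le Cq/y_k,\qquad\Big|\int\chi_kU'\Big|\le Cy_kq,\qquad\Big|\int\chi_k'U'\Big|\le Cq .
\]
Move the shift onto $\Theta_k$, expand to first order in $u$ and integrate by parts. The remainder has $L^1$ norm at most $Cu^2y_k^{-2}$, which gives \eqref{S1}. The bound \eqref{S2} is trivial for $|u|>y_k$. For $|u|\le y_k$, expand $\chi_k(\cdot-u)$ to second order; the remainder has $L^1$ norm at most $C|u|^3/y_k$.

For \eqref{S3}, write $\Theta_k+2y_k^{-1}1_{[y_k,3y_k/2]}=G'$ with $G$ supported in $[y_k,2y_k]$. The function $G$ is bounded and equals $\chi_k'$ on $[\frac32y_k,2y_k]$. So $\int G^2/\chi_k\le C$, and $|\int G'U|\le Cq$.
\end{proof}

Fix a non-zero smooth $g:\R^d\to[0,1]$ supported in $[\frac14,\frac34]\times B(0,1)$, and an integer $N>k_0$. From now on sums run over $k_0\le k\le N$. Define
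\[
\omega_k=\frac1{1+|\nabla'\psi_k|^2}\in[c,1],\qquad w_k(p,x_d)=g^2(p)\,\omega_k(p)\,\chi_k(\psi_k(p)-x_d),\qquad w=\sum_kw_k .
\]
By \eqref{eq:below}, $Y\ge y_k/4$ on the support of $w_k$. So $w$ has compact support in $\Omega$, and $w\le CY$ in $\Omega$. Also $\int w\le Cy_{k_0}^2$. For fixed $p$, we have $\rho_\Omega\le h$ exactly when $x_d\ge\underline\psi_h(p)$. Therefore
\begin{equation}\label{eq:source}
\int w\,\onu(\rho_\Omega)\le C\int g^2\int_0^1(\psi-\underline\psi_h)^2\nu(dh)\,dp+\int w\le C\ve^2 .
\end{equation}

\subsection{The energy estimate}
Let $v_1$ and $\varrho$ be the convolutions of $v$ and of $\onu(\rho_\Omega)$ with a smooth probability density on $\R^{1+d}$ of very small support. The function $\onu(\rho_\Omega)$ is locally bounded in $\Omega$, and $\varrho$ is only used near the support of $w$. Average \eqref{eq:sub} over translations, apply Dynkin's formula and shrink the ball. This gives $\cA v_1\ge-\varrho$ on the support of $w$. Put
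\[
V=-\log\big(1-(1-e^{-\Lambda})v_1\big)\in[0,\Lambda].
\]
Then $\cA e^{-V}\le\varrho$. Since $e^{-u}-1+u\ge\frac12e^{-\Lambda}u^2$ for $|u|\le\Lambda$, it follows that
\begin{equation}\label{eq:log}
\cA V\ge\tfrac12|\nabla V|^2+\tfrac12e^{-\Lambda}\int(D_hV)^2\nu(dh)-e^\Lambda\varrho ,
\end{equation}
where $\nabla$ is the gradient in $x$. Define
\begin{gather*}
V_k(p,y)=V(p,\psi_k(p)-y),\qquad\cD_k(p)=\int\chi_k(y)\,|\nabla V|^2(p,\psi_k(p)-y)\,dy,\\
\cD=\sum_k\int g^2\cD_k\,dp,\qquad\cG=\sum_k\iiint g^2\chi_k(y)\,(D_hV)^2(p,\psi_k(p)-y)\,\nu(dh)\,dy\,dp .
\end{gather*}
These quantities are finite. By \eqref{eq:log} and \eqref{eq:source}, if the mollifier has small enough support,
\begin{equation}\label{eq:lower}
c\,\cD+c\,e^{-\Lambda}\cG\le\int w\,\cA V+Ce^\Lambda\ve^2 .
\end{equation}
We now bound the two parts of $\int w\,\cA V$ from above.

\emph{The Laplacian.} We have $(\nabla'\psi_k,-1)\cdot\nabla V=\nabla'\psi_k\cdot\nabla'V_k+\omega_k^{-1}\partial_yV_k$. Integrating by parts, in the coordinates $(p,y)$,
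\[
\int w_k\Delta V=\iint g^2\chi_k''V_k-\iint\chi_k\operatorname{div}'(g^2\omega_k\nabla'\psi_k)\,\partial_yV_k-\iint\chi_k\,\nabla'(g^2\omega_k)\cdot\nabla'V .
\]
The last two integrals are bounded by $C\int g\,y_k(1+|\nabla'^2\psi_k|)\,\cD_k^{1/2}dp$. By \eqref{L2}, their sum over $k$ is at most $C\theta^{-1}\cD^{1/2}$. In the first integral we sum by parts:
\[
\sum_k\chi_k''V_k=\Theta_{k_0}V_{k_0}-\Theta_{N+1}V_N+\sum_{k=k_0+1}^N\Theta_k(V_k-V_{k-1}).
\]
Here $V_{k-1}(p,y)=V_k(p,y+\psi_k-\psi_{k-1})$. We apply \eqref{S3} to the first term, and \eqref{S1} together with \eqref{L1} to the last sum. Let $\overline V(p)$ be the mean of $V_{k_0}(p,\cdot)$ on $[y_{k_0},\frac32y_{k_0}]$, and let $B_N=\iint g^2|\Theta_{N+1}|V_N$. We obtain
\begin{equation}\label{eq:diff}
\int w\,\Delta V\le-\int g^2\overline V\,dp+B_N+C\theta^{-1}\cD^{1/2}+C\Lambda(\theta^2+\ve^2).
\end{equation}

\emph{The jumps.} Write $p+h=(t+h,x')$ and $u_k(p)=\int\chi_kV_k\,dy$. Then
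\begin{equation}\label{eq:split}
\int\chi_k(y)\,(D_hV)(p,\psi_k(p)-y)\,dy=D_hu_k(p)+e_k(p,h),
\end{equation}
where
\[
e_k(p,h)=\int\chi_k(y)\big[V_k(p+h,y+D_h\psi_k(p))-V_k(p+h,y)\big]\,dy .
\]
Both $u_k$ and $|e_k|$ are at most $C\Lambda y_k^2$. Let $\cH=\sum_k\iint g^2|e_k|\,\nu(dh)\,dp$. The jumps $h>R$ contribute at most $C\Lambda\ve^2$ to $\cH$. For $h\le R$ we may replace $g^2(p)$ by $g^2(p+h)$, at a cost of at most $C\Lambda\ve^2$. Then \eqref{S2}, \eqref{L3} and \eqref{L4} give
\begin{equation}\label{eq:H}
\cH\le C\ve\,\cD^{1/2}+C\Lambda(\theta^2+\ve^2).
\end{equation}

It remains to bound $\sum_k\iint\omega_kg^2D_hu_k\,\nu(dh)\,dp$. The difference between $g^2D_hu_k$ and $D_h(g^2u_k)$ is at most $C\Lambda y_k^2|D_h(g^2)|$. Also $\int D_h(g^2u_k)\,dp=0$. So, up to an error $C\Lambda\ve^2$, the sum equals
\[
\sum_k\iint(\omega_k-1)\,D_h(g^2u_k)\,\nu(dh)\,dp .
\]
By \eqref{L2}, $\sum_ky_k^2\,\cE(\omega_k-1)\le C\theta^{-2}\ve^2$. By \eqref{eq:split},
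\[
(D_hu_k)^2\le Cy_k^2\int\chi_k(y)(D_hV)^2(p,\psi_k(p)-y)\,dy+C\Lambda y_k^2|e_k| .
\]
Hence $\sum_ky_k^{-2}\cE(g^2u_k)\le C(\cG+\Lambda\cH+\Lambda^2\ve^2)$. Using \eqref{eq:sector} and the Cauchy--Schwarz inequality, we conclude that
\begin{equation}\label{eq:jump}
\int w\int D_hV\,\nu(dh)\le\cH+C\Lambda\ve^2+C\theta^{-1}\ve\,\big(\cG+\Lambda\cH+\Lambda^2\ve^2\big)^{1/2}.
\end{equation}

Insert \eqref{eq:diff}, \eqref{eq:H} and \eqref{eq:jump} into \eqref{eq:lower}, and absorb $\cD$ and $\cG$ by Young's inequality. The result is
\begin{equation}\label{eq:final}
\int g^2\overline V\,dp\le B_N+C\big(\theta^{-2}+\theta^2\Lambda+\theta^{-2}e^\Lambda\ve^2\big).
\end{equation}
No derivative of $V$ appears here, so we can remove the mollification. From now on $V$ is defined with $v$ in place of $v_1$.

As $N\to\infty$, the points $(p,\psi_N(p)-y)$ which occur in $B_N$ tend to $(p,\psi(p))$ from inside $\Omega$. Moreover $\int|\Theta_{N+1}|$ does not depend on $N$. So the assumption on $v$ gives $\limsup B_N\le C\Lambda\eta$, and $B_N$ can be dropped from \eqref{eq:final} after increasing $C$.

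We now choose first $\theta$ small, then $\Lambda$ large, and then $\ve$ small, so that
\[
\int g^2\overline V\,dp\le\frac\Lambda2\int g^2dp .
\]
This fixes $\eta_0$, $R$ and $k_0$, and from here on the constants may depend on all these choices. Put $y_*=y_{k_0}$ and
\[
\mathcal B=\big\{(p,x_d):\ g(p)>0,\ \ y_*\le\psi_{k_0}(p)-x_d\le\tfrac32y_*\big\}.
\]
By Markov's inequality, $V\le3\Lambda/4$ on a subset of $\mathcal B$ of measure at least $c$. On this subset
\begin{equation}\label{eq:gain}
1-v\ge e^{-3\Lambda/4}-e^{-\Lambda}>0 .
\end{equation}

\subsection{Reaching the set $\mathcal B$}
In view of \eqref{eq:gain}, it suffices to show that $Z(1)$ has, on the event $\{T_\Omega>1\}$, a density bounded below by $c$ on $\mathcal B$.

Let $(\bar t,\bar x)\in\mathcal B$. We have $|\partial_t\psi_{k_0}|\le C$. So, by \eqref{eq:below}, there is a constant $\kappa\in(0,1/16)$ such that $Y(t,\bar x)\ge\frac34y_*$ for $\bar t-\kappa\le t\le\bar t$. Consider the following polygonal path in $\R^d$, with $C_1$ a large constant. It goes down from $(0,-1)$ to $(0,-C_1)$ for $s\in[0,\frac13]$, across to $(\bar x',-C_1)$ for $s\in[\frac13,\frac23]$, and up to $\bar x$ for $s\in[\frac23,1]$. On the first two pieces $Y\ge1/2$ for all $t\in[0,1]$. On the third piece $Y\ge\frac34y_*$ for $t\in[\bar t-\kappa,\bar t]$.

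Suppose that $W$ stays within distance $y_*/(2+2K)$ of this path. Suppose also that $\sigma$ has one jump of size in $[\frac18,\frac34]$ during $(\frac13,\frac23)$, and that its other jumps in $[0,1]$ add up to at most $\kappa$. If $Z(1)=(\bar t,\bar x)$, then all the segments $[\sigma(s-),\sigma(s)]\times\{W(s)\}$, $s\le1$, lie in $\Omega$.

The density of $W(1)$ at $\bar x$ is at least $c$. The Brownian bridge to $\bar x$ stays in the tube with probability at least $c$, by the Cameron--Martin theorem. The jumps of $\sigma$ in $[0,1]$ add up to at most $\kappa$ with probability at least $c$: suppress those larger than a small $\kappa'$, and apply Markov's inequality to the others, whose sum has mean at most $C\kappa'^{\,1-b}$. Finally $n\ge c$ on $[\frac18,\frac34]$, so on the event described above $\sigma(1)$ has density at least $c$ on $[\frac14,\frac34]$. Since $\sigma$ and $W$ are independent, the proof is complete. \qed

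\begin{thebibliography}{99}

\bibitem{APT1}
G.~Ascione, E.~Pirozzi and B.~Toaldo.
\newblock On the exit time from open sets of some semi-Markov processes.
\newblock {\em The Annals of Applied Probability}, 30(3):1130--1163, 2020. arXiv:1709.06333.

\bibitem{APT2}
G.~Ascione, P.~Patie and B.~Toaldo.
\newblock Non-local heat equations with moving boundary.
\newblock arXiv:2203.09850.

\bibitem{BL}
B.~Bennewitz and J.~L. Lewis.
\newblock On weak reverse H\"older inequalities for nondoubling harmonic measures.
\newblock {\em Complex Variables, Theory and Application}, 49:571--582, 2004.

\bibitem{BEFS}
S.~Bortz, M.~Egert, S.~Ferris and O.~Saari.
\newblock The parabolic Dini-$\beta$ condition and absolute continuity of surface and caloric measure.
\newblock arXiv:2608.23240.

\bibitem{BHMN}
S.~Bortz, S.~Hofmann, J.~M. Martell and K.~Nystr\"om.
\newblock Solvability of the $L^p$ Dirichlet problem for the heat equation is equivalent to parabolic uniform rectifiability in the case of a parabolic Lipschitz graph.
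\newblock arXiv:2306.17291.

\bibitem{CP}
L.~Chaumont and T.~Pellas.
\newblock Creeping of L\'evy processes through curves.
\newblock arXiv:2205.06865.

\bibitem{CLP}
C.~Constantinescu, R.~Loeffen and P.~Patie.
\newblock First passage times over stochastic boundaries for subdiffusive processes.
\newblock arXiv:1904.03168.

\bibitem{Dah}
B.~E.~J. Dahlberg.
\newblock Estimates of harmonic measure.
\newblock {\em Archive for Rational Mechanics and Analysis}, 65:275--288, 1977.

\bibitem{KS}
I.~Karatzas and S.~E. Shreve.
\newblock {\em Brownian Motion and Stochastic Calculus}, second edition.
\newblock Springer, 1991.

\bibitem{KW}
R.~Kaufman and J.-M. Wu.
\newblock Parabolic measure on domains of class Lip $1/2$.
\newblock {\em Compositio Mathematica}, 65:201--207, 1988.

\bibitem{KP}
C.~E. Kenig and J.~Pipher.
\newblock The Dirichlet problem for elliptic equations with drift terms.
\newblock {\em Publicacions Matem\`atiques}, 45:199--217, 2001.

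\bibitem{Lee}
J.~Lee.
\newblock First passage time densities through H\"older curves.
\newblock arXiv:1607.04859.

\bibitem{LM}
J.~L. Lewis and M.~A.~M. Murray.
\newblock The method of layer potentials for the heat equation in time-varying domains.
\newblock {\em Memoirs of the American Mathematical Society}, 114(545), 1995.

\bibitem{Mos}
J.~Moser.
\newblock On Harnack's theorem for elliptic differential equations.
\newblock {\em Communications on Pure and Applied Mathematics}, 14:577--591, 1961.

\bibitem{Orey}
S.~Orey.
\newblock Growth rate of certain Gaussian processes.
\newblock In {\em Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability}, volume~2, pages 443--451, 1972.

\bibitem{Saks}
S.~Saks.
\newblock {\em Theory of the Integral}, second edition.
\newblock Monografie Matematyczne, 1937.

\bibitem{Sato}
K.~Sato.
\newblock {\em L\'evy Processes and Infinitely Divisible Distributions}.
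\newblock Cambridge University Press, 1999.

\bibitem{TM}
T.~Taillefumier and M.~O. Magnasco.
\newblock A phase transition in the first passage of a Brownian process through a fluctuating boundary with implications for neural coding.
\newblock {\em Proceedings of the National Academy of Sciences}, 110(16):E1438--E1443, 2013.

\end{thebibliography}
\end{document}
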